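# Tight Lightness Bounds for Spanners of $K_r$-Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Solomon showed that $K_r$-minor-free graphs have $(1+\epsilon)$-spanners of lightness $\tilde O(r/\epsilon+1/\epsilon^2)$, and that for $r\ge 6$ this is optimal up to logarithmic factors. We determine the optimal lightness up to an absolute constant factor, for every $r$ and every $0<\epsilon\le 1$. For $r\ge 6$ it is
$$\Theta\!\left(\frac{r\sqrt{\log r}}{\epsilon}\Big(1+\frac{\log(1/\epsilon)}{\log\log r}\Big)+\frac{\log r}{\epsilon^2}\right).$$
For $r=5$, where the earlier bounds were quadratically far apart, it is $\Theta(1/\epsilon)$. The greedy spanner attains both bounds. The factor $\log\log r$ comes from an extension of the Kostochka–Thomason theorem to a sequence of nested contractions.

## 1 Introduction

Let $G$ be a connected graph with positive edge weights $w$. A *$t$-spanner* of $G$ is a spanning subgraph in which every distance is at most $t$ times its value in $G$. Its *lightness* is its weight divided by the weight of a minimum spanning tree (MST) of $G$. The *greedy* $t$-spanner [ADDJS93] scans the edges by nondecreasing weight and keeps an edge $e$ when the edges kept so far do not join its ends within distance $t\cdot w(e)$.

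Let $\Lambda(r,\epsilon)$ be the least number such that every $K_r$-minor-free graph has a $(1+\epsilon)$-spanner of lightness at most $\Lambda(r,\epsilon)$. Logarithms are binary, and $\chi=r\sqrt{\log r}$.

**Planar and bounded-genus graphs.** Althöfer et al. [ADDJS93] proved that the greedy $(1+\epsilon)$-spanner of a planar graph has lightness at most $1+2/\epsilon$. Grigni [Gri00] extended the linear dependence on $1/\epsilon$ to graphs of bounded genus.

**Minor-free graphs.** For $n$-vertex graphs, Grigni and Sissokho [GS02] obtained lightness $O(\chi\epsilon^{-1}\log n)$. Borradaile, Le and Wulff-Nilsen [BLW17] gave the first bound independent of $n$, namely $O(\chi\epsilon^{-3}\log(1/\epsilon))$. Bodwin, Hoppenworth and Tan [BHT25] later extended their work to larger stretch. For stretch $1+\epsilon$, the best previous bounds we know of are those of Le and Solomon [LS21]. With the logarithms written out, they are
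$$\Omega\Big(\frac r\epsilon+\frac1{\epsilon^2}\Big)\le\Lambda(r,\epsilon)\le O\Big(\Big(\frac{\chi}{\epsilon}+\frac1{\epsilon^2}\Big)\log\frac1\epsilon\Big),\tag{1}$$
where the lower bound requires $r\ge6$.

### 1.1 Research Agenda: Closing the Remaining Gaps

The two sides of (1) differ by an unbounded factor even for fixed $r$. For $r=5$, the exponent of $1/\epsilon$ is left undetermined.

**Goal.** Determine $\Lambda(r,\epsilon)$ up to an absolute constant factor, with no assumption relating $r$ and $\epsilon$.

### 1.2 Our Contribution

We achieve this goal for all $0<\epsilon\le1$. For $r\ge6$, put
$$\Gamma=\chi\Big(1+\frac{\log(1/\epsilon)}{\log\log r}\Big).$$

**Theorem 1.1.** For $r\ge6$, the greedy $(1+\epsilon)$-spanner of every $K_r$-minor-free graph has lightness $O(\Gamma/\epsilon+\epsilon^{-2}\log r)$.

**Theorem 1.2.** For $r\ge 6$, there is a $K_r$-minor-free graph all of whose $(1+\epsilon)$-spanners have lightness $\Omega(\Gamma/\epsilon+\epsilon^{-2}\log r)$.

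Thus neither side of (1) is the answer. For fixed $r\ge6$ the answer is $\Theta(\epsilon^{-2})$, while for $r\approx\epsilon^{-1/2}$ it is $\Theta(\epsilon^{-2}\log(1/\epsilon))$. For $r\ge1/\epsilon\ge 2$, the upper bound in (1) improves by a factor of order $\min\{\log\log r,\log(1/\epsilon)\}$.

Excluding $K_5$ removes the quadratic term.

**Theorem 1.3.** The greedy $(1+\epsilon)$-spanner of every $K_5$-minor-free graph has lightness at most $1+72/\epsilon$.

This applies in particular to graphs of treewidth three. For a matching lower bound, take a ladder with $\lceil1/\epsilon\rceil$ rungs of weight $1$ and rail edges of weight $\epsilon$. It has no $K_4$ minor, and every $(1+\epsilon)$-spanner contains all its rungs. Hence $\Lambda(r,\epsilon)=\Theta(1/\epsilon)$ for $r\in\{4,5\}$. Trivially $\Lambda(3,\epsilon)=1$.

### 1.3 A Multiscale Framework

The factor $\log(1/\epsilon)$ in (1) arises because that many weight scales are paid for separately. We treat them together. The edges of one scale form a simple graph on a contraction of the input, and we arrange these contractions to be nested. Nested contractions cannot all have extremal density.

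**Theorem 1.4.** Let $r\ge6$ and let $G$ be an $n$-vertex $K_r$-minor-free graph. Let $\mathcal P_0,\dots,\mathcal P_K$ be partitions of $V(G)$ into connected sets, each refining the next, such that every part of $\mathcal P_j$ has at least $2^j$ vertices. If $m_j$ is the number of adjacent pairs of parts in $\mathcal P_j$, then
$$\sum_{j=0}^K2^jm_j=O\Big(\chi n\Big(1+\frac K{\log\log r}\Big)\Big).$$

This accounts for the term $\Gamma/\epsilon$. The remaining edges are slight shortcuts of nearly shortest curves. We show that scales $\Theta(\log r)$ apart can pay for these edges from disjoint parts of a curve's excess length, which gives the term $\epsilon^{-2}\log r$.

The strategy of charging edges to a decreasing potential comes from [CW16, BLW17, LS21]. Our potential is different, and we do not use the clustering lemmas of those papers.

### 1.4 Glossary

| Notation | Meaning |
|---|---|
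| $\ell$, $\chi$ | $\log r$ and $r\sqrt{\ell}$ |
| $\Gamma$ | $\chi(1+\log(1/\epsilon)/\log\ell)$ |
| $H$, $T$ | the greedy spanner, and an MST contained in it |
| $\Phi$, $\Delta$ | the potential and its decrease (Section 5.1) |

## 2 Preliminaries

All implicit constants are absolute. An edge $e$ is *forced* if every walk that joins its ends and avoids $e$ is longer than $(1+\epsilon)w(e)$. A forced edge is a shortest path, belongs to every $(1+\epsilon)$-spanner, and stays forced when $\epsilon$ decreases.

The greedy spanner $H$ contains an MST $T$ of the input [ADDJS93]. Moreover, every edge of $H$ is forced in $H$: considering the last edge added to a cycle $C$ shows that $w(C)>(2+\epsilon)\max_{e\in C}w(e)$.

For $r\ge4$, the class of $K_r$-minor-free graphs is closed under subdividing edges and under gluing along cliques. We also use the following results.

**Lemma 2.1** ([Kos84, Tho84]). A simple $n$-vertex $K_r$-minor-free graph has $O(\chi n)$ edges.

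**Lemma 2.2** (Norin and Postle [NP23]). Let $G$ be simple and $K_r$-minor-free, with $r\ge3$.

1. If $G$ is bipartite with sides $A,B$, then it has at most $O(\chi\sqrt{|A||B|})+(r-2)|V(G)|$ edges.
2. For all $\delta>0$ and $1/4<\beta\le1/2$ there is $C=C(\beta,\delta)$ such that, if $G$ is $Cr(\ln r)^\beta$-connected, then $|V(G)|\le r(\ln r)^{3-5\beta+\delta}$.

**Lemma 2.3** (Wagner [Wag37]). Every $K_5$-minor-free graph is a spanning subgraph of a graph with a tree decomposition of the following kind. Adjacent bags meet in a clique of size two or three. Each bag induces either the Wagner graph $V_8$ or a plane graph in which every triangle bounds a face.

This form follows from the usual one by splitting triangulations along separating triangles. We only need that $V_8$ is triangle-free and has twelve edges.

## 3 Light Spanners for $K_5$-Minor-Free Graphs

### 3.1 Sweeps: Proof of Theorem 1.3

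We use a version of the acyclic charging schemes of [GS02, GH12]. A *token* is an unordered pair of vertices, possibly equal. A *sweep* starts from a multiset of tokens and repeatedly replaces two tokens $xy,yz$ by $xz$. It *touches* an edge if that edge is a token at some moment.

**Lemma 3.1.** If $T$ is a spanning tree of a $K_5$-minor-free graph $G$, then some sweep starting from $72$ copies of $E(T)$ touches every edge of $G$.

*Proof of Theorem 1.3.* Apply Lemma 3.1 to $H$ and $T$. Let each token carry a walk in $H$ between its two vertices. Initially the walks are single tree edges, and merging tokens concatenates their walks.

When an edge $e\in H-T$ is first touched, replace the walk of that token by $e$. No walk has used $e$ before, so the total length drops by more than $\epsilon w(e)$. Therefore $\epsilon\, w(H-T)\le72\,w(T)$. ∎

We build the sweep from two planar operations. The first is the argument of [ADDJS93].

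**Lemma 3.2.** Let $A,B$ be disjoint trees in a planar graph.

1. From two copies of $E(A)$, one can touch all edges with both ends in $A$.
2. If $ab$ is an edge between $A$ and $B$, then from the token $ab$ and two copies of $E(A)\cup E(B)$, one can touch all edges between $A$ and $B$ and recover the token $ab$.

*Proof.* For (1), consider the plane graph induced by $V(A)$. Its non-tree edges form a spanning tree of the dual. Root that tree and process the non-root faces from the leaves upwards. When a face is processed, its whole boundary except the edge to its parent is available as tokens: each edge of $A$ has one token per side, and the edges to its children have already been produced. Merge these tokens to produce the parent edge.

For (2), keep only $A$, $B$ and the edges between them. Contracting the trees leaves a plane multigraph on two vertices, so these edges occur around $A$ and around $B$ in opposite cyclic orders. Move the token from each edge to the next by sliding its ends along the boundary walks of the two trees. A full round uses each tree edge at most twice. ∎

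### 3.2 Constructing the Sweep: Proof of Lemma 3.1

After adding edges, we may assume that $G$ has a decomposition as in Lemma 2.3. Root it. For a non-root node $s$, let the *boundary* $\partial_s$ be the intersection of its bag with its parent's bag. The boundary of the root is any one vertex of its bag. Whenever a node $s$ with parent $t$ has $\partial_s\subseteq\partial_t$, reattach $s$ to the parent of $t$. We may thus assume that this never occurs.

Let $G_s$ be the graph induced by the bags at or below $s$, without the edges inside $\partial_s$. Let $T_s=T\cap G_s$, a spanning forest of $G_s$ whose components all meet $\partial_s$. Call $s$ *linked* if $T_s$ connects two vertices of $\partial_s$. An edge of $G_s$ *crosses at $s$* if its ends lie in different components of $T_s$.

**Lemma 3.3.** Suppose that all proper descendants of $t$ are linked. Then the edges of $G_t-T_t$ can be colored with twelve colors so that each color class, together with $T_t$ and the clique on $\partial_t$, forms a planar graph.

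*Proof.* Call two siblings below $t$ *twins* if they have the same boundary of size three. As $T$ is acyclic, three siblings cannot share such a boundary. For the same reason, the forest of each twin has exactly two components, and the union of the two forests is connected.

For each pair of twins, give color 1 to the edges crossing at one and color 2 to those crossing at the other. An edge crossing at a twin has its ends connected in the parent's forest, so it crosses at no higher node. Hence no edge is colored twice.

Next, for each node $s$ at or below $t$ whose bag is $V_8$, give distinct colors to the edges of $G_s-T_s$ inside that bag. These edges are still uncolored. Indeed, they belong to no $G_{s'}$ with $s'$ below $s$, and if $s\ne t$, then $T_s$ is connected because $s$ is linked and $|\partial_s|=2$. Color all remaining edges arbitrarily.

Fix a color, and let $J_s$ consist of $T_s$ and the edges of $G_s$ of that color. We prove from the leaves upwards that $J_s$ together with the clique on $\partial_s$ is planar, with $\partial_s$ bounding a face if it is a triangle.

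*The bag of $s$ is $V_8$.* The boundaries of the children are edges. Since the children are linked, these edges and the edges of $T_s$ in the bag form a forest. Adding at most one colored edge and the edge $\partial_s$ keeps it planar. So does gluing on the children along their boundary edges.

*The bag of $s$ is plane.* Start with a drawing of the whole bag. Any triangle that is a child's boundary bounds a face and differs from $\partial_s$. If only one child has that boundary, draw the child in the face. If twins have it, then one twin $s'$ has no crossing edge of our color, and we draw the other in the face. The graph $J_{s'}$ has two components, meeting the triangle in two vertices and in one vertex.

It remains to attach these components and the children with boundaries of size two. Each is glued along an edge or a vertex, which can be done in any incident face. In particular, we can avoid the face reserved for $\partial_s$. ∎

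*Proof of Lemma 3.1.* We use induction on the number of bags. Let $t$ be a lowest node that is not linked; it exists because the root is not linked. Every component of $T_t$ contains exactly one vertex of $\partial_t$. Take the coloring from Lemma 3.3.

If $t$ is the root, apply Lemma 3.2(1) to each color. Otherwise, delete the vertices of $G_t$ outside $\partial_t$. What remains of $T$ is a spanning tree of the remaining graph, for which induction supplies a sweep.

Extend this sweep as follows. For each color, apply Lemma 3.2(1) to every component of $T_t$. Also apply Lemma 3.2(2) to every pair of components, at a moment when the edge of $\partial_t$ between them is a token. That token is recovered, so the old sweep can continue. There are at most three components, so each edge of $T_t$ is used at most $12(2+2\cdot2)=72$ times. ∎

## 4 Lightness Lower Bounds

Theorem 1.2 follows from two constructions.

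**Lemma 4.1.** There is a constant $C_0$ such that $\Lambda(r,\epsilon)=\Omega(\Gamma/\epsilon)$ whenever $\epsilon\chi\ge C_0$.

**Lemma 4.2.** If $r\ge6$ and $\epsilon\le1/32$, then $\Lambda(r,\epsilon)=\Omega(\epsilon^{-2}\log\min\{r,1/\epsilon\})$.

*Proof of Theorem 1.2.* Suppose first that $\epsilon\chi\ge C_0$. Lemma 4.1 gives the first term. If $\epsilon>1/32$ or $r>\epsilon^{-2}$, the second term is $O(\chi/\epsilon)$. Otherwise Lemma 4.2 gives the second term.

Now suppose that $\epsilon\chi<C_0$. If $\epsilon>1/32$, the claimed bound is a constant. Otherwise $r=O(1/\epsilon)$, and Lemma 4.2 gives $\Omega(\epsilon^{-2}\log r)$. This dominates the first term, since $\epsilon\Gamma=O\big(\epsilon\chi(\log\chi+\log\frac1{\epsilon\chi})\big)=O(\log r)$. ∎

Both constructions start from a path laid out on the real line, with edge weights equal to lengths. We add *chords* $xy$, with $x<y$, of weight $(1-\alpha)(y-x)+c$, for parameters $0<\alpha<1$ and $c>0$. The *span* of the chord is $y-x$.

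**Observation 4.3.** A chord $xy$ of weight $w$ is forced if:

1. $c>\epsilon w$;
2. $y-x>(1+\epsilon)w$; and
3. for every other chord $x'y'$, the number $z=|x-x'|+|y-y'|$ satisfies $z>\epsilon w$ if the two spans are equal, and $\alpha z>\epsilon w$ otherwise.

*Proof.* Consider an $x$–$y$ walk avoiding the chord. If it uses no chord, its length is at least $y-x$. If it traverses chords at least twice, its length is at least $(1-\alpha)(y-x)+2c=w+c$. If it traverses just one chord $x'y'$, in either direction, its length is at least $z+w(x'y')$. This equals $w+z$ for equal spans. It is always at least $w+\alpha z$, because the spans differ by at most $z$. ∎

### 4.1 Nested Random Graphs: Proof of Lemma 4.1

Taking $C_0$ large makes $r$ large. Let $b=2\lceil\ell\rceil$, and let $k$ be the largest multiple of $3b$ with $k+1\le\chi/4$. We may assume $\epsilon k\ge2$.

**Core gadget.** On $\{0,\dots,k\}$, let $F$ consist of a clique on the multiples of $b$ and a clique on each interval $[ik/b,(i+1)k/b]$, $0\le i<b$. Its maximum degree is at most $3k/b\le r/(2\sqrt\ell)$. Let $Y$ contain each edge between $[0,k/3]$ and $[2k/3,k]$ independently with probability $1/2$.

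We adapt the calculation of [BCE80] to show that $F\cup Y$ is unlikely to have a $K_r$ minor. Among any $r$ disjoint vertex sets, at least $r/2$ have size at most $\sqrt\ell/2$. Each of these has at most $r/4$ neighbors in $F$, so at least $r^2/20$ pairs of them are nonadjacent in $F$. Each such pair is nonadjacent in $Y$ with probability at least $2^{-\ell/4}=r^{-1/4}$, independently of the others. The probability of a $K_r$ minor is therefore at most
$$(r+1)^{k+1}\exp(-r^{7/4}/20)=o(1).$$
Fix $Y$ with at least $k^2/20$ edges such that $F\cup Y$ is $K_r$-minor-free.

If $\epsilon\ge1/2$, a densest component of $Y$ with unit weights proves the lemma: it is bipartite, so all its edges are forced. Assume $\epsilon<1/2$ from now on.

**The graph.** Let $h=\lfloor\log_b(1/\epsilon)\rfloor$, and take the path on $\{0,\dots,kb^h\}$. For each level $0\le j\le h$, cut it into consecutive blocks of length $kb^j$. In each block, place a copy of $Y$ on the $k+1$ multiples of $b^j$. These edges are the chords.

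Suppose we also added the corresponding copies of $F$. A block of level $j-1$ meets the rest of the construction only in its multiples of $b^j$. These form a clique both in its own copy of $F$ and in its parent's copy. The copies of $F$ at level $0$ contain the path. Thus our graph is a subgraph of copies of $F\cup Y$ glued along cliques, and it is $K_r$-minor-free.

**Weights.** Set $1-\alpha=1/(10\epsilon k)$ and $c=1/(5\epsilon)$. A chord of level $j$ has span in $[kb^j/3,kb^j]$, so its weight satisfies
$$b^j/30\le\epsilon w\le b^j/10+1/5\le0.3\,b^j.$$
Condition (1) of Observation 4.3 follows from $b^j\le1/\epsilon$ and $\epsilon<1/2$. Condition (2) follows from $\epsilon k\ge2$.

For (3) we have $\alpha>1/2$, so it suffices to show $z\ge b^j$. If the other chord has level at least $j$, all four ends are multiples of $b^j$. If it has a lower level, the spans differ by at least $kb^j(1/3-1/b)\ge b^j$.

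All chords are therefore forced. Those of level $j$ weigh at least $b^{h-j}\cdot\frac{k^2}{20}\cdot\frac{b^j}{30\epsilon}$, while the path weighs $kb^h$. Every spanner thus has lightness $\Omega((h+1)k/\epsilon)=\Omega(\Gamma/\epsilon)$. ∎

### 4.2 A Recursive Construction: Proof of Lemma 4.2

We apply the recursive substitution of [LS21] to a gadget with chords at many scales. Round $\epsilon$ up to a power of $1/2$. Let $q=2^h$ be the largest power of two with $14q^2\le r$ and $\epsilon q\le1/16$. If $r<14$, take $q=1$ instead. Then $h+1=\Omega(\log\min\{r,1/\epsilon\})$.

**Core gadget.** Put $N=4q^2$ and $\tau=\epsilon q$, so that $1/\tau$ is an integer. Take the path on the multiples of $\tau$ in $[0,N]$. For each $0\le j\le h$ and each integer $q\le i<2q$, add a chord of span $\sigma=i2^j$ starting at every multiple of $2^j\tau$ in $[0,N/2]$. Set $\alpha=4\epsilon q\le1/4$ and $c=2\epsilon q^2$. Since $q\le\sigma<2q^2$, the weight of such a chord satisfies
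$$\sigma/2\le w\le(1-2\epsilon q)\sigma.$$
This gives conditions (1) and (2) of Observation 4.3. Another chord of the same span has $z\ge2^{j+1}\tau>\epsilon\sigma$. Any other span differs from $\sigma$ by at least $\sigma/(2q)$, which gives $\alpha z\ge2\epsilon\sigma$. So all chords are forced.

Each of the $q(h+1)$ spans contributes weight at least $N/(4\epsilon)$. The distance between the *terminals* $0$ and $N$ lies in $[(1-\alpha)N,N]$. Every path edge is a shortest path, since no edge is lighter than $\tau$.

**Excluding $K_r$.** The gadget is $K_r$-minor-free even with an edge added between its terminals. If $q=1$, draw the path as a spiral with one turn per unit length, so that the chords are radial. This drawing is planar, and one extra edge cannot create a $K_6$ minor. This case is essentially the gadget of [LS21].

If $q>1$, let $V_a$ be the set of vertices congruent to $a\tau$ modulo $1$. Chords stay within these sets. The bags $V_0\cup V_a\cup V_{a+1}$, for $0\le a<1/\tau$, form a path decomposition, and each has at most $3N+1<r$ vertices.

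**Recursion.** Let $G_1$ be the gadget. Obtain $G_{i+1}$ from $G_i$ by replacing each path edge $xy$ with a copy of the gadget, scaled so that its terminals $x,y$ are at distance $w(xy)$ within the copy. All these graphs are $K_r$-minor-free.

We claim that all chords stay forced and all path edges stay shortest paths. The replacement preserves distances between old vertices, also after deleting any old chord. So old chords stay forced. A path that leaves a new copy and returns contains a path between the copy's terminals. By induction, its length in the units of the copy is at least $(1-\alpha)N\ge3q^2$. This exceeds every span, so the claim holds inside the new copies too.

Let $M=1/\alpha$. For $i\le M$, the Hamiltonian path of $G_i$ has weight between $N$ and $(1-\alpha)^{-M}N\le4N$. Hence the chords of $G_M$ weigh at least $Mq(h+1)N/(4\epsilon)$, and every spanner of $G_M$ has lightness at least $(h+1)/(64\epsilon^2)$. ∎

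## 5 The Multiscale Framework: Proof of Theorem 1.1

In this section we assume Theorem 1.4. We use only that $H$ is $K_r$-minor-free and that its edges are forced. By decreasing $\epsilon$, we may therefore assume $\epsilon=2^{-K}$ for an integer $K\ge1$.

### 5.1 The Potential Function

Regard each edge of $H$ as a segment whose length is its weight. Write $d$ for the resulting metric and $|X|$ for the length of a set $X$. Let $H_s$ be the union of $T$ and the edges of weight at most $s$.

An *$s$-skeleton* is a closed connected subset of $H_s$ that comes within distance $s$ of every vertex. Let $\Phi(s)$ be the least length of an $s$-skeleton. The minimum exists by compactness, since a skeleton meets each edge in at most two segments. Every minimizer is a tree. The function $\Phi$ is nonincreasing and at most $w(T)$.

For $L>0$, put
$$R=L/\epsilon,\qquad\rho=\epsilon L/100,\qquad\Delta=\Phi(\rho)-\Phi(20R).$$
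Let $E_L$ be the set of edges of $H-T$ with weight in $[L,R)$.

**Lemma 5.1.** $w(E_L)=O(\Gamma/\epsilon+\epsilon^{-2}\log r)\cdot\Delta$.

*Proof of Theorem 1.1.* Sum Lemma 5.1 over $L=\epsilon^i$, $i\in\mathbb Z$. Since $20R/\rho<\epsilon^{-13}$, the intervals $[\rho,20R]$ belonging to one residue class of $i$ modulo $13$ are disjoint. The values of $\Delta$ thus sum to at most $13\,w(T)$. ∎

Fix $L$ with $E_L\ne\emptyset$, and fix a shortest $\rho$-skeleton $S$. A shortest-path forest grown from $S$ assigns to every vertex an *anchor* on $S$ at distance at most $\rho$. Neither $S$ nor this forest meets the interior of an edge of $E_L$. Contracting the forest shows that $S$, with each edge of $E_L$ reattached at the anchors of its ends, is $K_r$-minor-free.

**Lemma 5.2.** Let $e\in E_L$ have anchors $x,y$. Then $|d(x,y)-w(e)|\le2\rho$, and the following hold.

1. If another edge of $E_L$ has anchors $x',y'$, then $d(x,x')+d(x',y')+d(y',y)\ge d(x,y)+\epsilon w(e)/2$.
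2. Every curve in $S$ from $x$ to $y$ has a point $z$ with $d(x,z)+d(z,y)\ge d(x,y)+\epsilon w(e)/2$.

*Proof.* Write $e=uv$. The first assertion follows from $d(u,v)=w(e)$.

For (1), let $f=u'v'$ be the other edge. Consider the walk made of a shortest $u$–$u'$ path, the edge $f$, and a shortest $v'$–$v$ path. If it avoids $e$, it is longer than $(1+\epsilon)w(e)$. Otherwise its length is at least $w(e)+w(f)\ge(1+\epsilon)w(e)$.

For (2), choose $z$ with $d(u,z)=d(z,v)$, by continuity. If one of the two shortest paths uses $e$, it uses all of $e$, and $d(u,z)+d(z,v)\ge2w(e)$. Otherwise this sum exceeds $(1+\epsilon)w(e)$.

In both parts, passing to anchors loses at most $8\rho\le\epsilon w(e)/2$. ∎

### 5.2 Edges Anchored in a Forest

For $F\subseteq S$, let $E_L(F)$ be the set of edges of $E_L$ with both anchors in $F$.

**Lemma 5.3.** Let $F$ be a union of $c$ subtrees of $S$.

1. For every $\lambda>0$, at most $O\big(\chi(|F|/(\epsilon\lambda)+c)\big)$ edges of $E_L(F)$ have weight at least $\lambda$.
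2. $w(E_L(F))=O\big(\Gamma(|F|+cL)/\epsilon\big)$.

*Proof.* For any $\eta>0$, we can partition $F$ into at most $2|F|/\eta+c$ connected *cells* of diameter at most $2\eta$. In each component, take the Voronoi cells of a maximal $\eta$-separated set in the tree metric, breaking ties by a fixed order. After subdividing edges, the cells can be contracted.

We use the following consequence of Lemma 5.2.

> (∗) If $F$ is partitioned into sets of diameter at most $\epsilon\lambda/10$, then the edges of $E_L(F)$ of weight at least $\lambda$ form a simple graph on these sets.

Indeed, the anchors of such an edge are too far apart to give a loop. For two parallel edges, the left side of Lemma 5.2(1) would be at most $d(x,y)+4\epsilon\lambda/10$. Part (1) follows from (∗) and Lemma 2.1, with $\eta=\epsilon\lambda/20$.

For (2), take $\eta=\epsilon L/80$. Contract the cells, and attach $1/\epsilon$ dummy leaves to one node in each component. The resulting forest has $n=O((|F|+cL)/(\epsilon L))$ nodes.

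We construct nested partitions $\mathcal P_0,\dots,\mathcal P_{K-1}$ of this forest into subtrees. Each part of $\mathcal P_j$ will have at least $2^j$ nodes, and no path on more than $4\cdot2^j$ nodes. Start from singletons. Given $\mathcal P_{j-1}$, call a part *small* if it has fewer than $2^j$ nodes. Merge the pairs of a maximal matching of adjacent small parts. Each unmatched small part is adjacent to a merged pair or to a part that is not small; attach it to one such *core*. A path in a new part has at most $2\cdot2^j$ nodes in the core and meets at most two attached parts. Both properties follow.

The cells in a part of $\mathcal P_j$ cover a set of diameter at most $8\cdot2^j\eta=\epsilon2^jL/10$. Add the edges of $E_L(F)$ to the forest and apply Theorem 1.4. By (∗), at most $m_j$ of these edges have weight in $[2^jL,2^{j+1}L)$. Hence
$$w(E_L(F))\le2L\sum_j2^jm_j=O(\Gamma nL).\qquad∎$$

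### 5.3 Edges Anchored on a Curve

A *curve* in this subsection is a unit-speed walk $\gamma:[0,N]\to S$. Its *excess* is $N-d(\gamma(0),\gamma(N))$.

**Lemma 5.4.** If $\gamma$ has excess $\delta$, then $w(E_L(\gamma))=O(\Gamma/\epsilon+\epsilon^{-2}\log r)\cdot\delta$.

*Proof.* Abbreviate $d(\gamma(s),\gamma(t))$ to $d(s,t)$. For each edge, choose times $s<t$ at which $\gamma$ visits its anchors. Call the edge *far* if $t-s\ge2d(s,t)$, and *near* otherwise.

**Far edges.** For a far edge, the restriction of $\gamma$ to $[s,t]$ has excess at least $(t-s)/2$. Excesses of disjoint subcurves sum to at most $\delta$. By the Vitali covering lemma, the union of all these intervals has length at most $6\delta$. Each interval has length at least $L$, so the union has at most $6\delta/L$ components. Lemma 5.3(2) bounds the weight of the far edges by $O(\Gamma\delta/\epsilon)$.

**Assigning near edges to intervals.** A near edge satisfies $w(e)/2\le t-s\le3w(e)$. Extend $\gamma$ to be constant before $0$ and after $N$. Choose $\tau\in[0,N]$ uniformly, and call an interval *dyadic* if it arises from $[-\tau,2N-\tau]$ by repeated bisection.

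With probability at least $1/2$, the interval $[s,t]$ lies in a dyadic interval $I$ with $2(t-s)\le|I|<4(t-s)$. In that case assign $e$ to $I$, and note that
$$|I|/12\le w(e)\le|I|.$$
Fix $\tau$ so that at least half of the weight of the near edges is assigned.

Let $n_I$ be the number of edges assigned to $I$, and put $q_I=\lceil\epsilon n_I/200\rceil$. Lemma 5.3(1), applied to $\gamma(I)$, gives $q_I\le q$ for some $q=O(\chi)$. The near edges weigh at most $400\epsilon^{-1}\sum_Iq_I|I|$, so it remains to prove
$$\sum_Iq_I|I|=O(\epsilon^{-1}\delta\log r).\tag{2}$$

**Witnesses.** Define the excess of a sequence $t_0\le\dots\le t_k$ to be $\sum_id(t_{i-1},t_i)-d(t_0,t_k)$. Adding points never decreases it. We claim that every $I$ with $n_I\ge1$ contains a sequence of at most $q+2$ *witnesses* with excess at least $\epsilon q_I|I|/96$.

For $q_I=1$ this is Lemma 5.2(2). For $q_I\ge2$ we add up the savings of edges with nearly the same starting point, an idea from [LS19, LS21]. Cut $I$ into $200/\epsilon$ equal pieces. One piece contains the starting times of $q_I$ assigned edges. Let $t_0$ be its left end, and let $t_1\le\dots\le t_{q_I}$ be the finishing times of these edges. Apply Lemma 5.2(1) to consecutive edges and move their starting times to $t_0$. This gives
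$$d(t_0,t_i)+d(t_i,t_{i+1})-d(t_0,t_{i+1})\ge\frac{\epsilon|I|}{24}-\frac{3\epsilon|I|}{200}\ge\frac{\epsilon|I|}{48}.$$
Summing over $1\le i<q_I$ proves the claim.

For a dyadic interval $J$, let $\delta(J)$ be the excess of its left end, midpoint and right end. Telescoping gives $\sum_J\delta(J)\le\delta$. Let $\mathcal T_I$ be the set of dyadic $J\subseteq I$ whose interior contains a witness of $I$. Then
$$\sum_{J\in\mathcal T_I}\delta(J)\ge\epsilon q_I|I|/96.\tag{3}$$
To see this, restrict the sum to intervals longer than $2^{-k}|I|$. It then equals the excess of the sequence formed by their midpoints and the ends of $I$. This sequence comes within $2^{-k}|I|$ of every witness, so letting $k\to\infty$ gives (3).

**Charging.** Choose an integer $p=O(\log r)$ with $2^p\ge2q(q+2)$. Split the intervals with $n_I\ge1$ into $p$ classes according to their depth modulo $p$. Scan one class by nonincreasing length, and select $I$ unless it belongs to $\mathcal T_{I'}$ for a previously selected $I'$.

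The sets $\mathcal T_I$ of selected intervals are disjoint. Indeed, if $I\subsetneq I'$ and $\mathcal T_I$ meets $\mathcal T_{I'}$, then $I\in\mathcal T_{I'}$. By (3), the selected intervals contribute at most $96\delta/\epsilon$ to the sum in (2).

Each $\mathcal T_I$ has at most $q+2$ members at any depth. The intervals rejected because of $I$ therefore contribute at most
$$\sum_{i\ge1}q(q+2)2^{-ip}|I|\le|I|\le q_I|I|.$$
So each class contributes at most $192\delta/\epsilon$, which proves (2). ∎

### 5.4 Decomposing the Skeleton: Proof of Lemma 5.1

Lemma 5.1 follows by applying Lemmas 5.3(2) and 5.4 to the following decomposition.

**Lemma 5.5.** There are a union $F$ of $c$ subtrees of $S$ with $|F|+cL=O(\Delta)$, and curves in $S$ of total excess $O(\Delta)$, such that every edge of $E_L$ has both anchors in $F$ or both on one of the curves.

*Proof.* Let $S'$ be a minimal subtree of $S$ such that every point of $S$ is within distance $R$ of $S'$ along $S$. It is a $20R$-skeleton, so $|S|-|S'|\le\Delta$. If $S'$ is a point, take $F=S$. This suffices, because $E_L\ne\emptyset$ implies $|S|\ge L/2$.

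Otherwise, by minimality, a path of length $R$ hangs off $S'$ at each of its leaves. So $S'$ has at most $\Delta/R$ leaves, and its branch points cut it into at most $2\Delta/R$ paths. Cut each path into *segments* of length $R$, with at most one shorter segment at the end.

A segment $\sigma$ is *inner* if it is the middle one of eleven consecutive segments of length $R$ on its path. Their union $W_\sigma$ is its *window*, whose interior we denote by $W_\sigma^\circ$. All but $O(\Delta/R)$ segments are inner. The inner segments fall into eleven classes such that the windows in each class have disjoint interiors. For $X\subseteq S'$, let $X^+$ be $X$ together with the subtrees of $S$ that hang off $S'$ at points of $X$.

**The curves.** For each window $W$, with ends $a,b$, take the curve that follows $W$ and walks around every subtree hanging from $W^\circ$. Its excess is $|W|-d(a,b)$ plus twice the length of these subtrees.

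Replace all windows of one class by shortest paths in $H$ between their ends. These paths have length at most $11R$, so they lie in $H_{20R}$, and $S'$ remains a $20R$-skeleton. Hence the quantities $|W|-d(a,b)$ sum to at most $\Delta$ over the class. The total excess of all curves is thus at most $11(\Delta+2\Delta)$.

**Leaking segments.** Say that an inner segment $\sigma$ *leaks* if some edge of $E_L$ has one anchor in $\sigma^+$ and the other outside $(W_\sigma^\circ)^+$. This edge yields a *link*: a walk in $H_{20R}$, of length at most $3R+2\rho\le4R$, from a point $p_\sigma\in\sigma$ to a point of $S'\setminus W_\sigma^\circ$. We show that $O(\Delta/R)$ segments leak.

Consider the leaking segments of one class. Draw an arc from $\sigma$ to $\sigma'$ if the link of $\sigma$ ends in $W_{\sigma'}^\circ$. There are no loops and all outdegrees are at most one, so this graph is 3-colorable. Let $\mathcal I$ be a largest color class.

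Add the links of $\mathcal I$ to $S'$ as new abstract edges. This creates $|\mathcal I|$ independent cycles. For $\sigma\in\mathcal I$, the point $p_\sigma$ has degree three and splits $W_\sigma$ into two *arms*. Each arm has length at least $5R$, and its interior points have degree two. Every cycle contains a link, and therefore contains an arm. So we can delete the interiors of $|\mathcal I|$ arms, one at a time, while keeping the graph connected.

The image in $H$ of the resulting graph is a $20R$-skeleton of length at most $|S'|+4R|\mathcal I|-5R|\mathcal I|$. Thus $|\mathcal I|\le\Delta/R$, and at most $33\Delta/R$ segments leak in total.

**The forest.** Let $F$ be the union of the sets $\sigma^+$ over all segments that leak or are not inner. There are $O(\Delta/R)$ such segments, so $|F|+cL=O(\Delta)$. If an edge has an anchor outside $F$, that anchor lies in $\sigma^+$ for an inner segment $\sigma$ that does not leak. Both anchors then lie on the curve of $W_\sigma$. ∎

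## 6 Density of Nested Contractions: Proof of Theorem 1.4

Lemma 2.1 gives $2^jm_j=O(\chi n)$ for each $j$, which proves the theorem for bounded $r$. Assume that $r$ is large, and put
$$B=\ell^{0.005},\qquad\kappa=\lceil r\ell^{0.49}\rceil,\qquad g=\lfloor\tfrac12\log B\rfloor.$$
Then $4\kappa B\le\chi$ and $g=\Theta(\log\log r)$. The key lemma is the following; its proof is in Section 6.2.

**Lemma 6.1.** Let $G$ be a simple $K_r$-minor-free graph whose vertices are partitioned into connected sets, called *atoms*, of size at most $B$. If contracting the atoms gives a $\kappa$-connected graph, then $G$ has at most $100\chi^2$ edges.

### 6.1 Reduction to Highly Connected Graphs

It suffices to show that any $g+1$ consecutive levels contribute $O(\chi n)$. If the first of them is level $i$, contract each $X\in\mathcal P_i$ to a vertex of *mass* $|X|/2^i\ge1$, and renumber the levels from $0$. Write $\mu$ for mass and $M=n/2^i$ for the total mass. Now $\mathcal P_0$ consists of singletons, and every part of $\mathcal P_j$ has mass at least $2^j$. We must prove
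$$\sum_{j\le g}2^jm_j=O(\chi M).\tag{4}$$

**Heavy parts.** A part is *heavy* if its mass exceeds $B$. Level $j$ has at most $M/2^j$ parts, of which at most $M/B$ are heavy. By Lemmas 2.1 and 2.2(1), at most $O(\chi M/\sqrt B)+rM/2^j$ adjacent pairs at this level involve a heavy part. Since $2^g\le\sqrt B$, their total contribution to (4) is $O(\chi M)+(g+1)rM=O(\chi M)$.

**The remaining parts.** Let the atoms be the inclusion-maximal non-heavy parts, over all levels under consideration. They are disjoint and connected, and every non-heavy part lies in one.

For a set $\mathcal A$ of atoms, let $m_j(\mathcal A)$ count the adjacent pairs of parts of $\mathcal P_j$ with both parts inside atoms of $\mathcal A$. Put $f(\mathcal A)=\sum_j2^jm_j(\mathcal A)$. Then
$$m_j(\mathcal A)\le\min\{m_0(\mathcal A),\ \mu(\mathcal A)^2/(2\cdot4^j)\}.\tag{5}$$
In particular, $f(\mathcal A)\le\chi\mu(\mathcal A)$ when $\mu(\mathcal A)\le\chi$. So (4) follows once we show, for a large constant $C$, that
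$$f(\mathcal A)\le C\chi\,(\mu(\mathcal A)-\kappa B)\qquad\text{whenever }\mu(\mathcal A)\ge2\kappa B.\tag{6}$$

We argue as in Mader's theorem on highly connected subgraphs [Mad72]. Let $\mathcal A$ be a minimal counterexample to (6). Then $\mu(\mathcal A)>\chi\ge4\kappa B$, so $\mathcal A$ has more than $\kappa$ atoms.

Suppose that the adjacency graph of $\mathcal A$ is not $\kappa$-connected. Then $\mathcal A=\mathcal A_1\cup\mathcal A_2$ for proper subsets that share fewer than $\kappa$ atoms, with every adjacent pair of atoms lying in one of them. If both subsets have mass at least $2\kappa B$, adding (6) for them gives (6) for $\mathcal A$. Otherwise, say $\mu(\mathcal A_1)<2\kappa B$. Removing an atom $X\in\mathcal A_1\setminus\mathcal A_2$ leaves mass at least $2\kappa B$ and lowers $f$ by at most
$$\sum_j2^j\cdot\frac{\mu(X)}{2^j}\cdot\frac{2\kappa B}{2^j}\le\chi\mu(X).$$
This contradicts minimality.

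The adjacency graph is therefore $\kappa$-connected, and Lemma 6.1 gives $m_0(\mathcal A)\le100\chi^2$. Use the first bound in (5) when $2^j\le\mu(\mathcal A)/\chi$, and the second otherwise. Both resulting sums are geometric, so $f(\mathcal A)=O(\chi\mu(\mathcal A))$. For large $C$ this contradicts the choice of $\mathcal A$. ∎

### 6.2 Finding the Minor: Proof of Lemma 6.1

We choose random branch sets from blocks sorted by degree, following Thomason [Tho01]. We connect them using small, almost dominating sets, as in [AKS23].

By Lemma 2.2(2) with $\beta=0.485$ and $\delta=0.005$, there are at most $r\ell^{0.58}$ atoms. Thus $n=|V(G)|\le r\ell^{0.59}$. Suppose that $G$ has more than $100\chi^2$ edges. Take a bipartite subgraph with at least half of them, and repeatedly delete vertices of degree less than $\theta=r\ell^{0.41}$. This deletes at most $\theta n\le\chi^2$ edges. We obtain a bipartite graph $G^*$ with at least $49\chi^2$ edges and minimum degree at least $\theta$.

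**Step 1: connectors.** Put $k=2r$. We construct disjoint sets $D_1,\dots,D_{2k}$, each a connected union of atoms with at most $\ell^{0.3}$ vertices. For each $i$, all but at most $r/100$ vertices of $G^*$ will have a neighbor in $D_i$.

When $D_i$ is constructed, at most $4r\ell^{0.3}<\theta/2<\kappa/2$ vertices have been used. Pick $\lceil\ell^{0.2}\rceil$ unused vertices independently and uniformly. The expected number of vertices of $G^*$ with no picked neighbor is at most
$$n\exp(-\ell^{0.2}\theta/(2n))\le r\ell^{0.59}\exp(-\ell^{0.02}/2)\le r/100.$$
Fix a choice that meets this bound.

The unused atoms form a connected graph of minimum degree at least $\kappa/2$, so its diameter is $O(r\ell^{0.58}/\kappa)=O(\ell^{0.09})$. Join the atoms of the picked vertices by shortest paths in this graph. The result is a set $D_i$ of size $O(\ell^{0.29}B)\le\ell^{0.3}$.

**Step 2: blocks.** Remove all connector vertices from $G^*$, losing at most $4r\ell^{0.3}n\le\chi^2$ edges. Let $Y,Z$ be the two sides of the remaining graph. Sort $Z$ by nonincreasing degree and cut it into blocks $Z_1,\dots,Z_s$ of size $k$, discarding fewer than $k$ final vertices. Note that $s\le\ell^{0.59}$.

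Let $d_t$ be the least degree in $Z_t$. It bounds all later degrees, so $k\sum_td_t\ge48\chi^2-kn\ge40\chi^2$. Equivalently,
$$\sum_td_t/k\ge10\ell.$$

**Step 3: branch sets in $Y$.** Place each vertex of $Y$ independently in a uniformly random one of $k$ sets $Y_1,\dots,Y_k$. Let $x_{it}$ be the fraction of $Z_t$ with no neighbor in $Y_i$. Its expectation is at most $e^{-d_t/k}$.

Call $i$ *good* if $\sum_tx_{it}e^{d_t/k}\le4s$ and every vertex of $Y_i$ has a neighbor in $D_i$. This has probability at least $3/4-1/200>1/2$, so we can fix an outcome with $r$ good indices. For each of them, the AM–GM inequality gives
$$\prod_tx_{it}\le4^se^{-10\ell}\le r^{-3}.$$

**Step 4: branch sets in $Z$.** Distribute each block among $k$ sets $W_1,\dots,W_k$ by an independent uniformly random bijection. The probability that $W_j$ has no neighbor in $Y_i$ is $\prod_tx_{it}$. So, with probability at least $1-2/r$, every $W_j$ is adjacent to each of the $r$ chosen sets $Y_i$.

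The expected number of indices $j$ for which some vertex of $W_j$ has no neighbor in $D_{k+j}$ is at most $r/100$. With probability at least $0.99$, there are at most $r$ such indices.

Fix an outcome with both properties. The $r$ chosen sets $Y_i\cup D_i$, together with $r$ connected sets $W_j\cup D_{k+j}$, are the branch sets of a $K_{r,r}$ minor. Contracting a perfect matching gives a $K_r$ minor, a contradiction. ∎
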